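# A spectrally correct mortar method for Maxwell's equations on non-matching grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a mortar method for Maxwell's equations on three-dimensional multi-patch domains. The patches carry spline or Nédélec spaces of any order $p$ on non-nested grids, and any number of them may share an edge. In this setting, testing the tangential jump face by face can produce arbitrarily many spurious eigenvalues. We constrain instead the surface curl of the jump, and test the jump itself only with multipliers that vanish on the edges and with one coarse function per edge. For splines, the multipliers have degree $p+1$ and merged elements at both ends. We prove spectral correctness and optimal error estimates, without logarithmic factors.

## 1. Introduction

Edge finite elements and their spline counterparts [13] discretize Maxwell's equations within a discrete de Rham complex. This structure excludes spurious eigenvalues [7], but it requires matching grids. When the parts of a device are meshed independently, the standard coupling technique is the mortar method [6], which imposes continuity through Lagrange multipliers.

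For Maxwell's equations in three dimensions, the theory of this method has remained incomplete. The first analysis [4] loses a logarithmic factor and needs additional regularity. For coercive source problems, optimal estimates for lowest-order elements are given in [24], and nearly optimal ones on nested interface grids in [21]. The isogeometric mortar method of [10] uses multipliers of degree $p-1$. Its inf-sup stability is proved there, and its spectral behavior is investigated analytically and numerically. Discontinuous Galerkin methods can have spurious modes on non-matching grids [11], and a mortar-type remedy is known in two dimensions [12]. Commuting projections for non-matching patches are available in two dimensions with nested grids [14]. To our knowledge, no mortar method has been proved spectrally correct and optimally convergent on non-nested three-dimensional grids with interior edges.

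We obtain such a method from the approach of Benvenuti, Loli, Sangalli and Takacs [5] to the biharmonic equation. They constrain the jump of a *derivative* and remove the first and last inner knots from the multiplier space. They then transfer the stability of an equal-degree pairing to unequal degrees by integration by parts, a device that goes back to [9]. Here the derivative is the surface curl of the tangential jump. Using the transfer in the opposite direction, we obtain a complex of multipliers that is both stable and accurate enough for optimal rates.

Our main result is Theorem 6.4. All positive discrete eigenvalues converge to the exact ones with the correct multiplicities. If the eigenfunctions and their curls are in $H^s$, $1/2<s\le p$, the errors are $O(h^s)$ for eigenfunctions and $O(h^{2s})$ for eigenvalues, as for conforming methods. The source problem converges at the optimal rate for every non-resonant frequency. No penalty is used, and for splines there is no parameter to choose. Theorem 8.1 shows that the usual facewise conditions can fail with only four patches.

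The paper is organized as follows. Section 2 states the problem and Section 3 defines the method. Sections 4 and 5 treat approximation in the broken and in the constrained space. Section 6 contains the error analysis under an inf-sup assumption, which is verified in Section 7. Section 8 gives the counterexample and Section 9 the conclusions.

## 2. Model problem and mortar formulation

### 2.1. Model problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with connected boundary. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_s$ for the $H^s$ norm, and $\|z\|_{s,\mathrm{curl}}=\|z\|_s+\|\operatorname{curl}z\|_s$. We seek $u\in H_0(\mathrm{curl};\Omega)$ such that, for all $v\in H_0(\mathrm{curl};\Omega)$, either
$$(\operatorname{curl}u,\operatorname{curl}v)=\lambda(u,v),\tag{2.1}$$
or
$$(\operatorname{curl}u,\operatorname{curl}v)-\kappa(u,v)=(f,v).\tag{2.2}$$
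The positive eigenvalues of (2.1), repeated by multiplicity, are $\lambda_1\le\lambda_2\le\cdots$. In (2.2), $f\in L^2$ and $\kappa\in\mathbb R\setminus\{0,\lambda_1,\lambda_2,\dots\}$.

Let $\mathcal K=\{U\in H_0(\mathrm{curl};\Omega):\operatorname{div}U=0\}$, so that $H_0(\mathrm{curl};\Omega)=\mathcal K\oplus\nabla H^1_0(\Omega)$. We use three known facts.

- **(F1)** An $L^2$ field with curl and divergence in $L^2$, and with zero tangential or zero normal trace, belongs to $H^{1/2}$, continuously [16]. On $\mathcal K$ we have $\|U\|_{1/2}\lesssim\|\operatorname{curl}U\|$.
- **(F2)** If $z\in H^r$ and $\operatorname{curl}z\in H^t$ with $r,t\ge0$, then $z=\nabla q+Z$ with $\|q\|_{r+1}\lesssim\|z\|_r$ and $\|Z\|_{t+1}\lesssim\|z\|+\|\operatorname{curl}z\|_t$ [17, Theorem 4.6].
- **(F3)** Every $U\in\mathcal K\cap H^s$ equals $\operatorname{curl}A$ with $\|A\|_{s,\mathrm{curl}}\lesssim\|U\|_s$. This follows from [20, Theorem I.3.4] and (F2).

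Define $Tf\in\mathcal K$ by $(\operatorname{curl}Tf,\operatorname{curl}U)=(f,U)$ for all $U\in\mathcal K$. The operator $T$ is compact and self-adjoint on $L^2$, and its nonzero eigenvalues are the $1/\lambda_j$. Applying (F1) to $Tf$ and to its curl gives
$$\|Tf\|_{1/2,\mathrm{curl}}\lesssim\|f\|.\tag{2.3}$$

### 2.2. Multi-patch segmentation

**Assumption 2.1.** The domain is divided into finitely many patches $\Omega_k=F_k((0,1)^3)$, where $F_k$ is a smooth diffeomorphism of the closed cube. Two closed patches are disjoint or share a vertex, an edge or a face. On a shared edge or face, their parametrizations differ by an affine map.

For every face $\Gamma$, including those on $\partial\Omega$, we choose an adjacent *secondary* patch and orient $\Gamma$ as part of its boundary. The jump $[v]$ is the trace from that patch minus the trace from the other one, which is zero if $\Gamma\subset\partial\Omega$.

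We identify vector fields with 1-forms, so their traces are tangential. Forms on $\Gamma$ are written and measured in the coordinates $(x,y)\in(0,1)^2$ of the secondary patch. Thus $d[v]$ represents the jump of the normal component of $\operatorname{curl}v$. For a function $\nu$ and a 1-form $j$, Green's formula reads
$$\int_\Gamma j\wedge d\nu=\int_\Gamma\nu\,dj-\int_{\partial\Gamma}\nu j.\tag{2.4}$$
The space $H_0(d;\Gamma)$ consists of the 1-forms with $j,dj\in L^2$ and zero trace on $\partial\Gamma$.

### 2.3. Mortar formulation

From now on, derivatives of broken functions are taken patchwise, and $\|v\|_X^2=\|v\|^2+\|\operatorname{curl}v\|^2$. For $v$ patchwise in $H(\mathrm{curl})$ and $z\in H(\mathrm{curl};\Omega)$, set
$$b(v,z)=(\operatorname{curl}v,z)-(v,\operatorname{curl}z).$$
This vanishes for $v\in H_0(\mathrm{curl};\Omega)$. Integration by parts gives
$$b(v,z)=\sum_\Gamma\int_\Gamma[v]\wedge z,\qquad b(\nabla\psi,z)=-\sum_\Gamma\int_\Gamma[\psi]\,dz,\qquad b(v,\nabla q)=\sum_\Gamma\int_\Gamma q\,d[v].\tag{2.5}$$
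We use these identities with $\psi$ patchwise in $H^1$ and $q\in H^1(\Omega)$, and only when the traces that appear are in $L^2$.

The usual mortar condition is $\int_\Gamma[v]\wedge\mu=0$. For $v=\nabla\psi$ it becomes $\int_\Gamma[\psi]\,d\mu=\int_{\partial\Gamma}[\psi]\mu$. Each face therefore imposes conditions on $\psi$ along its edges. Around an interior edge these conditions can be too restrictive, and the method below avoids them.

## 3. Preliminaries

The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $h$. The constant may depend on the geometry, on $p$, and on the mesh constants below.

### 3.1. B-splines

All knot vectors on $(0,1)$ are open and have elements of length comparable to $h$. We use the standard stability, approximation and inverse estimates for splines [23]. For a space $S$ of continuous splines, $S'$ is the space of derivatives and $S_0=S\cap H_0^1(0,1)$.

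The next lemma is the derivative shift of [5, 9], in operator form.

**Lemma 3.1.** *Let $P:L^2(0,1)\to S_0$ be a uniformly bounded projection. For $f\in L^2(0,1)$ with mean $\bar f$, put*
$$P^\sharp f=\bar f+(P\Phi)',\qquad\Phi(x)=\int_0^x(f-\bar f).$$
*Then $P^\sharp$ is a uniformly $L^2$-bounded projection onto $S'$, and $(Pg)'=P^\sharp g'$ for $g\in H^1_0$. If $N\subset H^1$ and $P$ preserves moments against $N'$, then $P^\sharp$ preserves moments against $N$.*

*Proof.* Choose $\Phi_h\in S_0$ with $\|\Phi-\Phi_h\|+h\|\Phi_h'\|\lesssim h\|\Phi'\|$. Then
$$\|(P\Phi)'\|\lesssim\|\Phi_h'\|+h^{-1}\|P(\Phi-\Phi_h)\|\lesssim\|f\|.$$
The projection and commutation properties follow from the definition. Finally, $(f-P^\sharp f,\nu)=-(\Phi-P\Phi,\nu')$ for $\nu\in N$. ∎

### 3.2. Multi-patch discretization

**Assumption 3.2.** Fix $p\ge1$. Each patch carries the push-forward $X_k^0\to X_k^1\to X_k^2$ of one of the following complexes on the cube, without boundary conditions:

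1. the tensor-product spline complex of degree $p$ of [13], with inner knot multiplicities at most $p$;
2. the Lagrange, first-kind Nédélec and Raviart–Thomas complex of order $p$ on a shape-regular tetrahedral mesh.

All elements have diameter comparable to $h$. No other relation between the meshes is required.

Let $X_h^0=\prod_kX_k^0$ and $X_h=\prod_kX_k^1$. For each face $\Gamma$, let $N_1,N_2$ be spaces of continuous splines of degree $p+1$, to be chosen in Section 7. The multiplier complex is
$$M_\Gamma^0=N_1\otimes N_2,\qquad M_\Gamma^1=(N_1'\otimes N_2)\,dx+(N_1\otimes N_2')\,dy,\qquad M_\Gamma^2=(N_1'\otimes N_2')\,dx\wedge dy.$$
Put $\mathring M_\Gamma^1=M_\Gamma^1\cap H_0(d;\Gamma)$. Let $M_c\subset H(\mathrm{curl};\Omega)$ be the lowest-order edge element space whose cells are the patches. It has one degree of freedom per patch edge, namely the circulation, and its face traces belong to $M_\Gamma^1$.

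The mortar space $V_h$ consists of all $v\in X_h$ such that, on every face,
$$\int_\Gamma\nu\,d[v]=0\qquad\forall\nu\in M_\Gamma^0,\tag{3.1}$$
$$\int_\Gamma[v]\wedge\mu=0\qquad\forall\mu\in\mathring M_\Gamma^1,\tag{3.2}$$
and, in addition,
$$b(v,w)=0\qquad\forall w\in M_c.\tag{3.3}$$
By (2.4), condition (3.1) is the usual condition for $\mu=d\nu$ with an integral over $\partial\Gamma$ added. The boundary condition on $\partial\Omega$ is imposed in the same way. The discrete problems are (2.1) and (2.2) with $V_h$ as trial and test space.

We also use the scalar mortar space
$$V_h^0=\Big\{\varphi\in X_h^0:\int_\Gamma[\varphi]\,m=0\ \text{ for all }\Gamma\text{ and }m\in M_\Gamma^2\Big\}.$$
We have $\nabla V_h^0\subset V_h$. Indeed, (3.1) holds for every broken gradient, (3.2) follows by integration by parts on $\Gamma$, and (3.3) follows from (2.5).

**Lemma 3.3.** *Every $m\in M_\Gamma^2$ with $\int_\Gamma m=0$ equals $d\mu$ for some $\mu\in\mathring M_\Gamma^1$ with $\|\mu\|_{L^2(\Gamma)}\lesssim\|m\|_{H^1(\Gamma)'}$.*

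*Proof.* The rotated gradient of the solution of a Neumann problem gives $\mu^*\in H_0(d;\Gamma)$ with $d\mu^*=m$ and the required bound. Let $Q_i$ be the $L^2$-orthogonal projection onto $(N_i)_0$, and set
$$\mu=(Q_1^\sharp\otimes Q_2)\mu_1^*\,dx+(Q_1\otimes Q_2^\sharp)\mu_2^*\,dy.$$
By Lemma 3.1 and the density of compactly supported forms, $d\mu=(Q_1^\sharp\otimes Q_2^\sharp)\,d\mu^*=m$ and $\|\mu\|\lesssim\|\mu^*\|$. ∎

## 4. Approximation properties of $X_h$

Each patch admits uniformly $L^2$-bounded projections $\pi$ onto $X_k^j$ that commute with gradient and curl [1, 13, 15]. Polynomial approximation, scaled trace inequalities and inverse inequalities give
$$\begin{aligned}
\|w-\pi w\|_{H^t(\Omega_k)}&\lesssim h^{r-t}\|w\|_{H^r(\Omega_k)},&&t\in\{0,\tfrac14\},\ t\le r\le p,\\
\|w-\pi w\|_{L^2(\partial\Omega_k)}&\lesssim h^{r-1/2}\|w\|_{H^r(\Omega_k)},&&\tfrac12<r\le p,\\
\|w-\pi w\|_{L^2(e)}&\lesssim\|w\|_{H^1(\Omega_k)}+h^{1/4}\|w\|_{H^{5/4}(\Omega_k)},
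\end{aligned}\tag{4.1}$$
where $e$ is an edge of $\Omega_k$. For scalar functions, $r\le p+1$ is allowed. Interpolating between the inverse inequality and $\nabla\pi=\pi\nabla$ also gives $\|\nabla\pi w\|\lesssim h^{r-1}\|w\|_r$ for $0\le r\le1$.

On each patch we use the regularized Poincaré operators $R$ of the cube [17, Section 3]. They map $H^t$ boundedly to $H^{t+1}$ for all real $t$, and every $v\in H(\mathrm{curl};\Omega_k)$ satisfies
$$v=\nabla Rv+R\operatorname{curl}v.\tag{4.2}$$

We need three elementary extensions. For $j=0,1$, let $W_\Gamma^j$ be the space of those traces on $\Gamma$ of the secondary space $X_k^j$ that vanish on $\partial\Gamma$.

- For $g\in W_\Gamma^j$, setting all other basis coefficients to zero gives $L_\Gamma g\in X_k^j$. It has trace $g$ on $\Gamma$ and zero trace on the other faces, and
$$\|L_\Gamma g\|+h\|dL_\Gamma g\|\lesssim h^{1/2}\|g\|_{L^2(\Gamma)}.\tag{4.3}$$
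- For a trace $g$ of $X_k^1$ on an edge $e$, the same procedure gives $L_eg\in X_k^1$. It has zero trace on the other edges, and
$$\|L_eg\|_X+h^{-1/2}\|L_eg\|_{L^2(\partial\Omega_k)}\lesssim\|g\|_{L^2(e)}.\tag{4.4}$$
- A function $\eta\in H_0^1(0,1)$ on the side $y=0$ of a face extends as $\eta(x)(1-y/h)_+$. Summing over the four sides, any $\eta\in H^1(\partial\Gamma)$ that vanishes at the vertices has an extension with
$$h^{-1}\|\eta\|_{L^2(\Gamma)}+\|d\eta\|_{L^2(\Gamma)}\lesssim h^{-1/2}\|\eta\|_{L^2(\partial\Gamma)}+h^{1/2}\|d\eta\|_{L^2(\partial\Gamma)}.\tag{4.5}$$

The first step of the next proof is a decomposition of the interpolation error in the spirit of [22]. The second step removes the edge contribution, which would otherwise cost a logarithm.

**Proposition 4.1.** *Let $\frac12\le s\le p$, $u\in H_0(\mathrm{curl};\Omega)$ and $\varepsilon=h^s\|u\|_{s,\mathrm{curl}}<\infty$. There are $u_I\in X_h$ and, on each face, $\sigma\in H^1(\Gamma)$ and $\rho\in H_0(d;\Gamma)$ such that*
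$$\|u-u_I\|_X\lesssim\varepsilon,\qquad[u_I]=d\sigma+\rho,\qquad\|\sigma\|_{L^2(\Gamma)}+\|\rho\|_{L^2(\Gamma)}\lesssim h^{1/2}\varepsilon,$$
*and*
$$b(u_I,w)=\sum_\Gamma\int_\Gamma(\rho\wedge w-\sigma\,dw)\qquad\forall w\in M_c.\tag{4.6}$$

*Proof.* **Splitting of the error.** On each patch let $E=u-\pi u$. By (4.1), $\|E\|_X+h^{1/4}\|\operatorname{curl}E\|_{H^{1/4}(\Omega_k)}\lesssim\varepsilon$. Since $\pi E=0$, applying $I-\pi$ to (4.2) gives
$$E=\nabla\chi+\zeta,\qquad\chi=(I-\pi)RE,\qquad\zeta=(I-\pi)R\operatorname{curl}E.$$
By (4.1) again,
$$\|\chi\|_{L^2(\partial\Omega_k)}+\|\zeta\|_{L^2(\partial\Omega_k)}\lesssim h^{1/2}\varepsilon,\qquad\|\zeta\|_{L^2(e)}\lesssim\varepsilon.$$

**Correction on the edges.** On each edge $e$ of $\Omega_k$, let $g_e$ be the $L^2(e)$-projection of the trace of $\zeta$ onto the traces of $X_k^1$. That space contains the constants and approximates $H^1(e)$ to first order. Hence $\zeta-g_e=d\eta$ on $e$, with $\eta\in H_0^1(e)$, and duality gives
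$$\|\eta\|_{L^2(e)}+h\|d\eta\|_{L^2(e)}\lesssim h\varepsilon.$$
Extend $\eta$ to a function in $H^1(\partial\Omega_k)$ by (4.5). Put $Y=\sum_eL_eg_e$ and $u_I=\pi u+Y$. Then $\|u-u_I\|_X\lesssim\varepsilon$ by (4.4).

**The jumps.** Set $\sigma=-[\chi+\eta]$ and $\rho=-[\zeta-Y-d\eta]$. The $L^2(\Gamma)$ bounds follow from (4.4) and (4.5). Since $[u]=0$, we have $[u_I]=d\sigma+\rho$. In particular, $d\sigma$ and $d\rho=d[u_I]$ are in $L^2(\Gamma)$.

The form $\rho$ is the sum of an $H^{3/4}(\Gamma)$ form, discrete traces and $d[\eta]$, so Green's formula applies with its $L^2(\partial\Gamma)$ trace. That trace is zero by construction, hence $\rho\in H_0(d;\Gamma)$.

Finally, $b(u_I,w)=-b(\nabla\chi+\zeta-Y,w)$. Use (2.5) and the identity $\int_{\partial\Omega_k}d\eta\wedge w=-\int_{\partial\Omega_k}\eta\,dw$ to obtain (4.6). ∎

## 5. Approximation properties of $V_h$

The following hypothesis is equivalent to $L^2$ inf-sup conditions for the pairs $W_\Gamma^j/M_\Gamma^{2-j}$. It is verified in Section 7.

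**Assumption 5.1.** For every face and $j=0,1$, there is a uniformly $L^2$-bounded linear map $\Pi^j$ from square-integrable $j$-forms to $W_\Gamma^j$ such that
$$\int_\Gamma(g-\Pi^jg)\wedge\mu=0\qquad\forall\mu\in M_\Gamma^{2-j}.$$

**Lemma 5.2.** *For $\frac12\le s\le p$ and $u\in H_0(\mathrm{curl};\Omega)$,*
$$\inf_{v\in V_h}\|u-v\|_X\lesssim h^s\|u\|_{s,\mathrm{curl}}.$$

*Proof.* With the notation of Proposition 4.1, let
$$v=u_I-\sum_\Gamma\big(\nabla L_\Gamma\Pi^0\sigma+L_\Gamma\Pi^1\rho\big).$$
By (4.3), $\|u-v\|_X\lesssim\varepsilon$. On each face, $[v]=d\sigma_*+\rho_*$, where $\sigma_*=\sigma-\Pi^0\sigma$ annihilates $M_\Gamma^2$ and $\rho_*=\rho-\Pi^1\rho\in H_0(d;\Gamma)$ annihilates $M_\Gamma^1$. Hence, for $\nu\in M_\Gamma^0$, $\mu\in\mathring M_\Gamma^1$ and $w\in M_c$,
$$\int_\Gamma\nu\,d[v]=\int_\Gamma\rho_*\wedge d\nu=0,\qquad\int_\Gamma[v]\wedge\mu=\int_\Gamma(\rho_*\wedge\mu-\sigma_*d\mu)=0,$$
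and, by (4.6) and (2.5),
$$b(v,w)=\sum_\Gamma\int_\Gamma(\rho_*\wedge w-\sigma_*dw)=0.$$
Thus $v\in V_h$. ∎

## 6. Error analysis for the model problem

We begin with the consistency error. For $v\in X_h$, let
$$|v|_J^2=\sum_\Gamma\big(\|[v]\|_{L^2(\Gamma)}^2+\|d[v]\|_{L^2(\Gamma)}^2\big).$$
Inverse trace inequalities give $|v|_J\lesssim h^{-1/2}\|v\|_X$. If $u\in H_0(\mathrm{curl};\Omega)$ and $\frac12<s\le p$, then writing $[v]=[v-\pi u]+[\pi u-u]$ and using (4.1) gives
$$|v|_J\lesssim h^{-1/2}\big(\|u-v\|_X+h^s\|u\|_{s,\mathrm{curl}}\big).\tag{6.1}$$

**Lemma 6.1.** *For $\frac12\le s\le p$ and $v\in V_h$,*
$$|b(v,z)|\lesssim h^{s+1/2}|v|_J\|z\|_{s,\mathrm{curl}}\lesssim h^s\|v\|_X\|z\|_{s,\mathrm{curl}}.$$

*Proof.* Normalize $\|z\|_{s,\mathrm{curl}}=1$. By (F2), $z=\nabla q+Z$ with $q$ and $Z$ bounded in $H^{s+1}(\Omega)$. Their traces are bounded in $H^{s+1/2}$ on faces and in $H^s$ on edges.

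**The gradient part.** By (2.5) and (3.1),
$$b(v,\nabla q)=\sum_\Gamma\int_\Gamma(q-\nu)\,d[v]$$
for any choice of $\nu\in M_\Gamma^0$ on each face. Best approximation gives the bound $Ch^{s+1/2}|v|_J$.

**The remaining part.** By (3.3), we may subtract from $Z$ the element of $M_c$ with the same edge circulations. The bounds on faces and edges are preserved. On every edge $e$ we now have $Z=dG$, where $G$ vanishes at both ends and is bounded in $H^{s+1}(e)$. Each edge of a patch lies in two of its faces, with opposite orientations. Therefore
$$\sum_\Gamma\int_{\partial\Gamma}G\,[v]=0.\tag{6.2}$$

Fix a face. Choose $\nu\in M_\Gamma^0$, vanishing at the vertices, such that $\eta=G-\nu$ satisfies
$$\|\eta\|_{L^2(\partial\Gamma)}+h\|d\eta\|_{L^2(\partial\Gamma)}\lesssim h^{s+1}.$$
Both components of $M_\Gamma^1$ have degree at least $p$ in each variable. Hence there is $\tilde\mu\in M_\Gamma^1$ with
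$$\|Z-\tilde\mu\|_{L^2(\Gamma)}+h^{1/2}\|Z-\tilde\mu\|_{L^2(\partial\Gamma)}\lesssim h^{s+1/2}.$$
The trace of $d\nu-\tilde\mu$ is $O(h^s)$ in $L^2(\partial\Gamma)$. Changing only the boundary coefficients of $\tilde\mu$, we obtain $\mu\in M_\Gamma^1$ with
$$\mu-d\nu\in\mathring M_\Gamma^1,\qquad\|Z-\mu\|_{L^2(\Gamma)}\lesssim h^{s+1/2}.$$

Now (3.2), (2.4) and (3.1) give $\int_\Gamma[v]\wedge\mu=-\int_{\partial\Gamma}\nu[v]$. Together with (6.2), this yields
$$b(v,Z)=\sum_\Gamma\Big(\int_\Gamma[v]\wedge(Z-\mu)+\int_{\partial\Gamma}\eta\,[v]\Big).$$
Extend $\eta$ by (4.5). The last integral equals $\int_\Gamma(\eta\,d[v]-[v]\wedge d\eta)$, so all terms are bounded by $Ch^{s+1/2}|v|_J$. ∎

Let $\mathcal K_h$ be the $L^2$-orthogonal complement of $\nabla V_h^0$ in $V_h$. By (F3) and Lemma 6.1, for $U\in\mathcal K$ and $\varphi\in V_h^0$,
$$|(U,\nabla\varphi)|=|b(\nabla\varphi,A)|\lesssim h^s\|U\|_s\|\nabla\varphi\|,\qquad\tfrac12\le s\le p.\tag{6.3}$$

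**Lemma 6.2.** *For $\frac12\le s\le p$ and $U\in\mathcal K$, there is $a\in\mathcal K_h$ with $\|U-a\|_X\lesssim h^s\|U\|_{s,\mathrm{curl}}$.*

*Proof.* Split the approximant $v$ of Lemma 5.2 as $a+\nabla\varphi$, with $a\in\mathcal K_h$ and $\varphi\in V_h^0$. Then $\|\nabla\varphi\|^2=(v-U,\nabla\varphi)+(U,\nabla\varphi)$, and (6.3) applies. ∎

The central step is the gap property, a quantitative form of discrete compactness [7].

**Proposition 6.3.** *For $v\in\mathcal K_h$, define $U\in\mathcal K$ by requiring $\operatorname{curl}U$ to be the $L^2$-projection of $\operatorname{curl}v$ onto $\operatorname{curl}H_0(\mathrm{curl};\Omega)$. For $h$ small enough,*
$$\|v-U\|\lesssim h^{1/8}\|\operatorname{curl}v\|,\qquad\|v\|\lesssim\|\operatorname{curl}v\|.$$

*Proof.* Normalize $\|v\|_X=1$, so that $\|U\|_{1/2}\lesssim1$. Put $g=\operatorname{curl}v-\operatorname{curl}U$.

**Step 1: $g$ is small in a negative norm.** Extend $\theta\in H_0^1(\Omega_k)^3$ by zero, and let $\theta_*$ be its component orthogonal to $\operatorname{curl}H_0(\mathrm{curl};\Omega)$. Then $\operatorname{curl}\theta_*=0$, $\operatorname{div}\theta_*=\operatorname{div}\theta$, and $\theta_*$ has zero normal trace. By (F1), $\|\theta_*\|_{1/2}\lesssim\|\theta\|_1$. Moreover,
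$$(g,\theta)=(g,\theta_*)=(\operatorname{curl}v,\theta_*)=b(v,\theta_*).$$
Lemma 6.1 gives $\|g\|_{H^{-1}(\Omega_k)}\lesssim h^{1/2}$. Thus $Z=Rg$ satisfies $\|Z\|_{L^2(\Omega_k)}\lesssim h^{1/2}$ and $\|Z\|_{H^1(\Omega_k)}\lesssim1$.

**Step 2: $v-U$ is nearly a broken gradient.** Apply $\pi$ to (4.2) for $v-U$. This gives
$$v=\pi U+\nabla\varphi+\pi Z,\qquad\varphi=\pi R(v-U)\in X_h^0.$$
By (F2), $U=\nabla q+Y$ with $\|q\|_{3/2}+\|Y\|_1\lesssim1$. Hence
$$v-U=\nabla\psi+\xi,\qquad\psi=\varphi+\pi q-q,\qquad\xi=\pi Z+\pi Y-Y.$$
Estimates (4.1) and the trace inequality $\|Z\|_{L^2(\partial\Omega_k)}^2\lesssim\|Z\|_{L^2(\Omega_k)}\|Z\|_{H^1(\Omega_k)}$ give
$$\|\xi\|+\|\nabla(\pi q-q)\|\lesssim h^{1/2},\qquad\|\xi\|_{L^2(\partial\Omega_k)}\lesssim h^{1/4},\qquad\|\pi q-q\|_{L^2(\partial\Omega_k)}\lesssim h.\tag{6.4}$$
On each face, $[v]=d[\psi]+[\xi]$, and in particular $[\psi]\in H^1(\Gamma)$.

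**Step 3: the moments of $[\psi]$.** Let $m\in M_\Gamma^2$ have zero mean, and take $\mu$ from Lemma 3.3. By (3.2),
$$\Big|\int_\Gamma[\psi]\,m\Big|=\Big|\int_\Gamma[\xi]\wedge\mu\Big|\lesssim h^{1/4}\|m\|_{H^1(\Gamma)'}.$$
By the Hahn–Banach theorem, there is $\theta_\Gamma$ with $\|\theta_\Gamma\|_{H^1(\Gamma)}\lesssim h^{1/4}$ and
$$\int_\Gamma[\psi]\,m=\int_\Gamma\theta_\Gamma\,m\tag{6.5}$$
for all such $m$.

Let $c_\Gamma=\int_\Gamma[\psi]\,dx\wedge dy$. For $w\in M_c$, the trace of $dw$ is a constant multiple of $dx\wedge dy$. So (3.3) and (2.5) give
$$\sum_\Gamma c_\Gamma\int_\Gamma dw=\sum_\Gamma\int_\Gamma[\xi]\wedge w.$$
Since $\partial\Omega$ is connected, the second cohomology of the patch complex vanishes. Hence the vectors $(\int_\Gamma dw)_\Gamma$ are exactly the face fluxes with zero net flux out of every patch. Their orthogonal complement consists of the jumps of patchwise constant functions.

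All these spaces are finite-dimensional and independent of $h$. After subtracting a patchwise constant from $\varphi$ and $\psi$, we therefore have $|c_\Gamma|\lesssim h^{1/4}$. Add a constant to $\theta_\Gamma$ so that its mean is $c_\Gamma$. Its bound is preserved, and (6.5) now holds for all $m\in M_\Gamma^2$.

**Step 4: correction into $V_h^0$.** On $\partial\Omega_k$, consider the function equal to $\theta_\Gamma$ on the faces where $\Omega_k$ is secondary and zero elsewhere. Its $H^{3/8}(\partial\Omega_k)$ norm is $O(h^{1/4})$, because $3/8<1/2$. Extend it to $\Theta$ with $\|\Theta\|_{H^{7/8}(\Omega_k)}\lesssim h^{1/4}$. Then $[\Theta]=\theta_\Gamma$ and $\|\nabla\pi\Theta\|\lesssim h^{1/8}$.

By (6.5), $[\varphi-\pi\Theta]$ has the same moments against $M_\Gamma^2$ as
$$\sigma=[\Theta-\pi\Theta]-[\pi q-q].$$
By (4.1) and (6.4), $\|\sigma\|_{L^2(\Gamma)}\lesssim h^{5/8}$. Consequently, by (4.3),
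$$\tilde\varphi=\varphi-\pi\Theta-\sum_\Gamma L_\Gamma\Pi^0\sigma\in V_h^0,\qquad\|\nabla(\varphi-\tilde\varphi)\|\lesssim h^{1/8}.$$

**Step 5: conclusion.** We have shown that $\|v-U-\nabla\tilde\varphi\|\lesssim h^{1/8}$, so $\|\nabla\tilde\varphi\|\lesssim1$. Since $(v,\nabla\tilde\varphi)=0$, estimate (6.3) gives
$$\|v-U\|^2\lesssim h^{1/8}\|v-U\|+|(U,\nabla\tilde\varphi)|\lesssim h^{1/8}\|v-U\|+h^{1/2}.$$
Thus $\|v-U\|\lesssim h^{1/8}\|v\|_X$. Since $\|U\|\lesssim\|\operatorname{curl}v\|$, the term $h^{1/8}\|v\|$ can be absorbed for small $h$. Both assertions follow. ∎

**Theorem 6.4.** *Let Assumptions 2.1, 3.2 and 5.1 hold, and let $h$ be small enough.*

1. *The discrete eigenspace for the eigenvalue zero is $\nabla V_h^0$. The positive discrete eigenvalues $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ satisfy, uniformly in $j$,*
$$|\lambda_j^{-1}-\lambda_{j,h}^{-1}|\lesssim h^{1/8}.$$
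2. *Suppose that $\|u\|_{s,\mathrm{curl}}<\infty$ on the eigenspace $\mathcal E$ of $\lambda_j$, with $\frac12<s\le p$. Then every eigenfunction $u_h$ of $\lambda_{j,h}$ with $\|u_h\|=1$ satisfies*
$$\inf_{u\in\mathcal E}\|u-u_h\|_X\lesssim h^s,\qquad\text{and}\qquad|\lambda_j-\lambda_{j,h}|\lesssim h^{2s}.$$
3. *The discrete version of (2.2) has a unique solution $u_h$, and for $\frac12\le s\le p$,*
$$\|u-u_h\|_X\lesssim h^s\big(\|u\|_{s,\mathrm{curl}}+\|\operatorname{curl}u\|_{s,\mathrm{curl}}\big).$$

*In parts 2 and 3, the constants and the threshold for $h$ depend on $j$ and $\kappa$, respectively.*

*Proof.* **Part 1.** The statement on the kernel follows from Proposition 6.3. Define $T_hf\in\mathcal K_h$ by $(\operatorname{curl}T_hf,\operatorname{curl}v)=(f,v)$ for all $v\in\mathcal K_h$. This operator is self-adjoint on $L^2$, its nonzero eigenvalues are the $1/\lambda_{j,h}$, and $\|T_hf\|_X\lesssim\|f\|$.

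Let $v=T_hf$, take $U$ from Proposition 6.3, and put $g=U-Tf\in\mathcal K$. By (2.3) and Lemma 6.2, there is $a\in\mathcal K_h$ with $\|Tg-a\|_X\lesssim h^{1/2}\|g\|$. Then
$$\begin{aligned}
\|g\|^2&=(\operatorname{curl}Tg,\operatorname{curl}v)-(f,Tg)\\
&=(\operatorname{curl}(Tg-a),\operatorname{curl}v)-(f,Tg-a)\lesssim h^{1/2}\|g\|\,\|f\|.
\end{aligned}$$
Hence $\|T-T_h\|_{L^2\to L^2}\lesssim h^{1/8}$, and the min-max principle proves part 1.

**Part 2.** Let $f\in\mathcal E$ with $\|f\|=1$, and put $u=Tf$ and $z=\operatorname{curl}u$. Then $\operatorname{curl}z=f$, so $\|z\|_{s,\mathrm{curl}}\lesssim1$ and
$$(\operatorname{curl}u,\operatorname{curl}v)=(f,v)+b(v,z)\qquad\forall v\in V_h.\tag{6.6}$$
Take $a$ from Lemma 6.2 for $u$, and set $v=T_hf-a$. Then
$$\|\operatorname{curl}v\|^2=(\operatorname{curl}(u-a),\operatorname{curl}v)-b(v,z).$$
Lemma 6.1 and Proposition 6.3 give $\|(T-T_h)f\|_X\lesssim h^s$. By (6.6), Lemma 6.1 and (6.1),
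$$|((T-T_h)f,f)|=\big|\,\|\operatorname{curl}(T-T_h)f\|^2+2b(T_hf,z)\big|\lesssim h^{2s}.$$

For norm-convergent compact self-adjoint operators, the $L^2$ gap between eigenspaces is bounded by $C\|(T-T_h)|_{\mathcal E}\|$. The eigenvalue error is bounded by a constant times the square of this norm plus the supremum of $|((T-T_h)f,f)|$ over unit $f\in\mathcal E$ [3, Theorems 7.1 and 7.3]. This gives the eigenvalue estimate, and some $u\in\mathcal E$ with $\|u-u_h\|\lesssim h^s$. The bound in $\|\cdot\|_X$ follows from
$$u-u_h=(\lambda_j-\lambda_{j,h})Tu+\lambda_{j,h}(T-T_h)u+\lambda_{j,h}T_h(u-u_h).$$

**Part 3.** By part 1, $|\lambda_h-\kappa|/(1+\lambda_h)$ is bounded below uniformly over all discrete eigenvalues $\lambda_h$, including zero. Expansion in discrete eigenfunctions shows that the bilinear form $\mathcal A$ of (2.2) is uniformly inf-sup stable on $V_h$. For $a,v\in V_h$,
$$\mathcal A(u_h-a,v)=\mathcal A(u-a,v)-b(v,\operatorname{curl}u).$$
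Lemmas 5.2 and 6.1 complete the proof. ∎

## 7. Discrete inf-sup condition

We now verify Assumption 5.1, first for a spline secondary patch. Let $S$ be its univariate space of degree $p$ in one direction of the face, with knots $\xi_1\le\dots\le\xi_{n+p+1}$ and B-splines $B_1,\dots,B_n$. Following [5], delete one copy of the first inner knot $\xi_{p+2}$ and of the last inner knot $\xi_n$. Call the resulting space $S_{\rm M}$. We take as multiplier space
$$N=\{\nu\in H^1(0,1):\nu'\in S_{\rm M}\}.\tag{7.1}$$

The next estimate is proved in [5] for a bounded range of degrees and for knots equidistant near the ends, by computing local eigenvalues. We need it without these restrictions and argue differently.

**Proposition 7.1.** *For $h$ small enough, the $L^2$-projection $\phi\in S_0$ of any $\mu\in S_{\rm M}$ satisfies $\|\mu\|\lesssim\|\phi\|$.*

*Proof.* The orthogonal complement of $S_0$ in $S$ is spanned by the representers $k_0,k_1$ of evaluation at $0$ and $1$. The coefficients $c_i$ of $k_0$ form the first column of the inverse Gram matrix.

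The Gram matrix is banded, has eigenvalues comparable to $h$, and is totally nonnegative [18]. Hence the $c_i$ alternate in sign, and $c_1=\|k_0\|^2$ is comparable to $h^{-1}$. Moreover, $|c_i|\lesssim\vartheta^ih^{-1}$ for a fixed $\vartheta<1$ [19].

Let $m$ be the multiplicity of $\xi=\xi_{p+2}$. We claim that
$$\max_{m\le i\le p+2}|c_i|\gtrsim h^{-1}.\tag{7.2}$$
This is clear for $m=1$. For $m>1$, the functions $B_1,\dots,B_m$ are Bernstein polynomials supported in $[0,\xi]$, and
$$\operatorname{span}(B_1,\dots,B_{m-1})=(\xi-x)^{p-m+2}\mathbb P_{m-2},\qquad\operatorname{span}(B_2,\dots,B_m)=x(\xi-x)^{p-m+1}\mathbb P_{m-2}.$$
The product of the two weights is positive. So the Gram block between these two families is $\xi$ times a fixed invertible matrix. The equations $(k_0,B_i)=0$, $2\le i\le m$, therefore bound $c_1$ by $C\max_{m\le i\le p+1}|c_i|$. This proves (7.2).

Inserting the knot $\xi$ replaces coefficients $a_i$ by $\alpha_ia_i+(1-\alpha_i)a_{i-1}$, where $\alpha_i=\xi/\xi_{p+1+i}$ for $i\le p+1$ and $\alpha_i=0$ for $i\ge p+2$ [8]. Thus $S_{\rm M}$ is annihilated by
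$$J_0\Big(\sum_ib_iB_i\Big)=\sum_{i=m}^{p+2}\gamma_ib_i,\qquad\gamma_m=1,\qquad\gamma_{i+1}=-\frac{\alpha_i\gamma_i}{1-\alpha_{i+1}}.$$
The $\gamma_i$ alternate in sign, and their absolute values are comparable to one. There is no cancellation in $J_0k_0$, so (7.2) gives $|J_0k_0|\gtrsim h^{-1}$.

Define $J_1$ in the same way at the right end. Then $|J_1k_1|\gtrsim h^{-1}$, while $|J_0k_1|+|J_1k_0|\lesssim\vartheta^nh^{-1}$. For small $h$, the matrix $(J_ik_j)$ therefore has an inverse of norm $O(h)$.

Write $\mu=\phi+t_0k_0+t_1k_1$. Since $J_0\mu=J_1\mu=0$,
$$|t_0|+|t_1|\lesssim h\big(|J_0\phi|+|J_1\phi|\big)\lesssim h^{1/2}\|\phi\|.$$
As $\|k_i\|\lesssim h^{-1/2}$, the assertion follows. ∎

**Theorem 7.2.** *On a face with a spline secondary patch, the choice (7.1) in both directions satisfies Assumption 5.1 for $h$ small enough. This holds for every degree and all admissible knot multiplicities.*

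*Proof.* We have $\dim S_0=\dim S_{\rm M}$. By Proposition 7.1, there is a uniformly $L^2$-bounded projection $P$ onto $S_0$ that preserves moments against $S_{\rm M}=N'$. By Lemma 3.1, $P^\sharp$ is uniformly bounded, maps onto $S'$, and preserves moments against $N$. With subscripts for the two directions, take
$$\Pi^0=P_1\otimes P_2,\qquad\Pi^1g=(P_1^\sharp\otimes P_2)g_1\,dx+(P_1\otimes P_2^\sharp)g_2\,dy.$$
These map into $W_\Gamma^0$ and $W_\Gamma^1$ and preserve the required moments. ∎

For tetrahedral meshes we use Babuška's argument with a coarser multiplier grid [2]. These grids need not match from one face to another.

**Proposition 7.3.** *On a face with a tetrahedral secondary patch, let $N_1,N_2$ have uniform knots with spacing $H$ comparable to $h$. There is $C_0$, depending only on $p$ and the mesh constants, such that Assumption 5.1 holds whenever $H\ge C_0h$.*

*Proof.* Let $\beta$ be the piecewise biquadratic cell bubble of the multiplier grid, with maximum one. Given $\mu\in M_\Gamma^{2-j}$, set $g=\pm\beta\star\mu$, with $\star$ the Hodge star of the square. Choose the sign so that
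$$\int_\Gamma g\wedge\mu=\int_\Gamma\beta|\mu|^2\gtrsim\|\mu\|^2.$$
The components of $g$ lie in $H_0^1(\Gamma)$, and $\|g\|+H\|\nabla g\|\lesssim\|\mu\|$. Hence some $g_h\in W_\Gamma^j$ satisfies $\|g-g_h\|\lesssim(h/H)\|\mu\|$.

For $H/h$ large enough, $\int_\Gamma g_h\wedge\mu\gtrsim\|g_h\|\,\|\mu\|$ with $g_h\neq0$ if $\mu\ne0$. This is the inf-sup condition. Define $\Pi^j$ by taking the element of smallest norm with the prescribed moments. ∎

Theorem 6.4 therefore applies to any combination of spline and Nédélec patches, with any choice of secondary sides.

## 8. An example with spurious eigenvalues

We show that the usual facewise conditions fail in the presence of an interior edge. Divide $\Omega=(-1,1)^2\times(0,1)$ into four quadrants $\Omega_1,\dots,\Omega_4$, numbered counterclockwise from $\{x,y>0\}$.

Use splines of degree $p\ge2$ with simple uniform knots and $n=1/h$ elements per direction, except that $\Omega_2$ and $\Omega_3$ have $n+1$ elements in the $z$-direction. Write $S_k^q$ for the splines of degree $q$ in $z$ on $\Omega_k$, and $S^q$ for those in the other directions. Impose the boundary condition on $\partial\Omega$ strongly.

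On each interface, the patch with the smaller index $k$ is secondary. With $r$ the distance from the $z$-axis, require
$$\int_\Gamma\big([v_r]\mu_r+[v_z]\mu_z\big)=0\qquad\forall\,\mu_r\in S^{p-1}\otimes S_k^{p-2},\ \ \mu_z\in S^{p-2}\otimes S_k^{p-1}.\tag{8.1}$$
These are multipliers of degree $p-1$, of the type considered in [10].

**Theorem 8.1.** *For the method (8.1) and every fixed $L$, the $L$-th positive discrete eigenvalue is at most $C_Lh^{2p-2}$ for $h$ small enough. In particular, it tends to zero.*

*Proof.* Let $P_k$ be the $L^2$-projection onto $S_k^{p-1}$.

**The kernel.** A curl-free discrete field equals $\nabla\varphi_k$ on $\Omega_k$, with $\varphi_k$ a spline vanishing on $\partial\Omega\cap\partial\Omega_k$. Let $g_k=\partial_z\varphi_k(0,0,\cdot)$. Take $\mu_z=0$ and $\mu_r$ independent of $r$ in (8.1), and integrate by parts in $z$. This gives
$$g_1=P_1g_2,\qquad g_2=P_2g_3,\qquad g_3=P_3g_4,\qquad g_1=P_1g_4=g_4.$$
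Hence $\|g_1\|\le\|g_2\|\le\|g_3\|\le\|g_4\|=\|g_1\|$, and all $g_k$ coincide. The two grids have no common inner knot, so $\varphi_4(0,0,\cdot)$ is a polynomial of degree at most $p$.

**Fields with small curl.** Fix an $L$-dimensional space $\mathcal G$ of smooth functions on $[0,1]$ that vanish at both ends, with $\mathcal G\cap\mathbb P_p=\{0\}$. For $G\in\mathcal G$, define splines $G_k$ vanishing at both ends by
$$G_4'=P_4G',\qquad G_3'=G_2'=P_3G_4',\qquad G_1'=P_1G_2'.$$
Then $\|G_k'-G'\|\lesssim h^p\|G\|$. So $\delta=G_1-G_4\in S_1^p$ satisfies $\|\delta\|_1\lesssim h^p\|G\|$.

Let $\Lambda=(1-|x|)(1-|y|)$. The broken field $\nabla(\Lambda G_k)$ satisfies (8.1), except on the interface between $\Omega_1$ and $\Omega_4$. There its jump has components $(-\delta,(1-x)\delta')$.

Let $k_0$ represent evaluation at $0$ on $S^{p-1}$, and put $\ell(x)=\int_0^x(k_0-1)$. Then $\ell\in S^p$ vanishes at both ends, $\|\ell\|_1\lesssim h^{-1/2}$, and $\ell-(1-x)$ is orthogonal to $S^{p-2}$. On $\Omega_1$, subtract the field
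$$(1-y)\big(-\delta(z),\,0,\,\ell(x)\delta'(z)\big),$$
whose tangential trace vanishes on every face of $\Omega_1$ except $y=0$. The resulting field $v_G$ satisfies (8.1) on all interfaces, and
$$\|\operatorname{curl}v_G\|\lesssim h^{p-1/2}\|G\|.$$

**Distance from the kernel.** For any kernel element $\nabla\varphi$, apply the Poincaré, trace and inverse inequalities on $\Omega_4$. For small $h$ they give
$$\|v_G-\nabla\varphi\|\ge\|\nabla(\Lambda G_4-\varphi_4)\|_{L^2(\Omega_4)}\gtrsim h^{1/2}\operatorname{dist}_{L^2}(G_4,\mathbb P_p)\gtrsim h^{1/2}\|G\|.$$
The projections of the $v_G$ onto the orthogonal complement of the kernel therefore form an $L$-dimensional space. On it, the Rayleigh quotient is $O(h^{2p-2})$. The min-max principle concludes the proof. ∎

## 9. Conclusions

Around an interior edge, facewise mortar conditions can remove gradients from the discrete kernel and turn them into spurious modes. Conditions (3.1)–(3.3) avoid this by constraining the derivative of the jump. With the merged multipliers of [5], shifted to degree $p+1$, they give a spectrally correct method with the convergence rates of a conforming one. The grids may be non-nested, and the degree and edge valence are arbitrary.

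The analysis assumes smoothly mapped hexahedral patches, constant material coefficients and quasi-uniform grids. The constants may depend on the ratio of neighboring mesh sizes, and the uniform exponent $1/8$ is not claimed to be sharp. Graded grids, discontinuous materials and numerical experiments are left for future work.
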